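# Fock space with subtraction: compact models of linear logic are internally finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore's combinatorial Fock space lives in a compact closed setting, is both a comonad and a monad, and has creation operators obeying the chain rule. Its amplitudes cannot be subtracted. We study what happens when they can. We prove that every nontrivial compact closed model of linear logic with negatives interprets classical higher-order logic, and that all sets in this interpretation are finite. It follows that no such model has scalars $\mathbb R$, $\mathbb Q_\ell$ or $\overline{\mathbb Q}$. An algebraically closed field occurs exactly when it is $\overline{\mathbb F}_p$ or has infinite transcendence degree. In particular, we construct a compact closed model of differential linear logic over $\mathbb C$. We also show that no such differential model admits Fiore's monad structure, and that Vicary's axioms for the quantum harmonic oscillator have no model with complex scalars.

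## 1. Introduction

Blute, Panangaden and Seely [BPS] proposed that bosonic Fock space is the exponential modality of linear logic. Fiore [F15] and Vicary [V] derived the commutation relations and coherent states from this idea. Fiore also gave a model in profunctors, expressing the hope that the theory would be of use to physics. Physics needs complex amplitudes, or at least subtraction. We ask how much of the structure of Fiore's model is compatible with that.

### Setting

A **Fock category** is a symmetric monoidal category $(\mathcal C,\otimes,I)$ with finite biproducts, over which $\otimes$ distributes, and with a linear Fock-space construction in the sense of [F15]. The latter consists of:

- A strong symmetric monoidal functor $F$ taking $\oplus$ to $\otimes$, with isomorphisms $\varphi:FA\otimes FB\cong F(A\oplus B)$ and $I\cong F0$. This makes $FA$ a bicommutative bialgebra, with product $m$ (also written $\cdot$), unit $u$, coproduct $\Delta$ and counit $e$.
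- A comonad structure $(\varepsilon,\delta)$ on $F$ such that each $\delta_A$ is a comonoid morphism.

The *scalars* are the endomorphisms of $I$. The category *has negatives* if they form a ring, and is *trivial* if $1=0$. It is **compact** if every object has a dual. Compact Fock categories are the compact closed models of full linear logic, since products in a compact closed category are biproducts [Ho].

A Fock category is **differential** if it has a natural $\eta:A\to FA$ with $\varepsilon\eta=1$ whose creation operator $\bar\eta=m(\eta\otimes1)$ satisfies the chain rule
$$\delta\,\bar\eta_A=\bar\eta_{FA}\,(\bar\eta_A\otimes\delta)(1\otimes\Delta).$$
This is the usual codereliction of differential linear logic [BCS, F07, BCLS].

A **codigging** is a natural monoid morphism $\mu:FFA\to FA$ making $(F,\eta,\mu)$ a monad. The name is from [KL], where one further axiom is imposed that we do not need. Fiore uses $\mu$ to exponentiate creation operators. Up to isomorphism of profunctors, his model is compact and differential and has a codigging [F15, FGH].

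### Previous results

- Finite-dimensional vector spaces over a finite field form a compact model of linear logic (Hyland and Schalk [HS]; see also [VZ]).
- Lemay [L] showed that finite-dimensional Hilbert spaces carry only the trivial differential structure. He also put forward a compact differential example over $\mathbb F_2$.
- The known differential models over $\mathbb R$ or $\mathbb C$, such as [BET, CM], are not compact. The compact quantitative and quantum models [LMMP, PSV] adjoin infinite sums and so lose subtraction.
- Vicary [V] proposed to realise his axioms, which yield a codigging, in a category of complex inner-product spaces.
- Kerjean and Lemay [KL] axiomatised codigging. Their ungraded examples have infinite sums; for smooth functions they obtain a graded version.

To my knowledge, no compact model of linear logic over a field of characteristic zero was known. Nor was any restriction known on the fields that can occur.

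### Results

**Theorem A (finiteness).** *Let $\mathcal C$ be a nontrivial compact Fock category with negatives. There is a Henkin model $M$ of classical simple type theory in which every set is finite, and a finite-product-preserving functor $A\mapsto\bar A$ from the Kleisli category of $F$ to the sets of $M$, such that $\bar I$ is a nonzero ring.*

Here "finite" is meant inside $M$, so sizes may be nonstandard.

**Theorem B (scalars).**

1. *Suppose the scalars of a compact Fock category form a field $k$. Then every finite subset of $k$ lies in a subfield that embeds elementarily in a finite field of $M$. Every equation $ax^2+by^2=1$ with $a,b\in k^\times$ is solvable in $k$. Either $k$ is algebraic over a finite field, or it has infinite transcendence degree over its prime field.*
2. *Every finite field, every $\overline{\mathbb F}_p$, and every algebraically closed field of infinite transcendence degree is the field of scalars of a compact differential Fock category.*
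3. *If $k$ in (1) has characteristic zero, no algorithm decides whether a scalar built from the structure maps is zero.*

Parts (1) and (2) classify the algebraically closed fields that occur. The field $\mathbb C$ occurs, while $\mathbb R$, $\mathbb Q_\ell$, $\overline{\mathbb Q}$ and number fields do not.

**Theorem C (no codigging).** *A differential Fock category with negatives and a codigging is trivial if it is compact, or if the codigging is uniform.*

Uniformity, defined in Section 7, is naturality for linear maps that depend on a parameter. It is automatic when Kleisli maps are determined by their values at points, as in models of smooth or holomorphic functions. Non-uniform codiggings on non-compact categories are not covered.

**Theorem D (Vicary's axioms).** *In a Fock category, suppose each $FA$ is the cofree commutative comonoid on $A$ via $\varepsilon$, and also the free commutative monoid on $A$ via a natural $\eta$ with $\varepsilon\eta=1$. Then $FI$ has a dual and $\dim FI=1+\dim FI$.*

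Vicary's harmonic oscillator adjunctions [V, Definition 3.1] satisfy these hypotheses with $\eta=\varepsilon^\dagger$. So their scalars never form a nonzero ring.

The proof of Theorem A uses the trace twice. It first gives a way to sum over the solutions of an equation, from which we build truth values and quantifiers. It then counts definable sets, which rules out infinite ones.

We borrow the following ideas: fixed points from traces [Ha], the semantics of higher-order logic in triposes [HJP], the link between Euler characteristics and the pigeonhole principle [KS], and ultraproducts of tensor categories [D]. Categories are assumed small.

## 2. A calculus of elements

Fix a Fock category and an object $\Gamma$, called a *stage*. A *linear map $A\to B$ at stage $\Gamma$* is a morphism $F\Gamma\otimes A\to B$. Since $F\Gamma$ is a commutative comonoid, these maps form a symmetric monoidal category with biproducts. It is compact if $\mathcal C$ is.

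An *element* $a\in A$ at stage $\Gamma$ is a linear map $I\to A$ at that stage, that is, a Kleisli map $\Gamma\to A$. Its *coherent state* is $|a\rangle=F(a)\delta_\Gamma\in FA$. The axioms give
$$\varepsilon|a\rangle=a,\qquad e|a\rangle=1,\qquad \Delta|a\rangle=|a\rangle\otimes|a\rangle,$$
$$\varphi(|a\rangle\otimes|b\rangle)=|(a,b)\rangle,\qquad |a\rangle\cdot|b\rangle=|a+b\rangle,\qquad |0\rangle=u.$$
Substitution along a Kleisli map $\gamma:\Gamma'\to\Gamma$ is precomposition with the comonoid morphism $|\gamma\rangle$. It preserves all this structure.

A *term* $g(x)\in B$ in a variable $x\in A$ is an element at stage $\Gamma\oplus A$. Through $\varphi$, it is the same thing as a linear map $g:FA\to B$ at stage $\Gamma$, and
$$g(a)=g|a\rangle .$$
We may therefore define a linear map out of $FA$, or compare two such maps, by the value on $|x\rangle$. We write $g_*:FA\to FB$ for $|x\rangle\mapsto|g(x)\rangle$.

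If $\mathcal C$ is compact, put $B^A=(FA)^*\otimes B$. Terms $g(x)$ then correspond bijectively and linearly to elements $\lambda x.g(x)\in B^A$. The object $I^A$ is a commutative monoid under pointwise multiplication.

**Throughout Sections 3–5, $\mathcal C$ is nontrivial, compact and has negatives.**

## 3. Summing over solutions

Let $t\in A$ and $g,g'\in B$ be elements at one stage. Write $g\equiv g'\pmod t$ if some term $G(y)$ has $G(t)=g$ and $G(0)=g'$. This relation is preserved by substitution and by applying terms. It is transitive: if $G_1$ witnesses $g\equiv g'$ and $G_2$ witnesses $g'\equiv g''$, then $G_1+G_2-g'$ witnesses $g\equiv g''$.

For terms $d(x)\in A$ and $g(x)\in B$ with $x\in A$, define by a partial trace
$$\int_{x:\,d}g(x)=\operatorname{Tr}_{FA}\bigl(|x\rangle\mapsto|x+d(x)\rangle\otimes g(x)\bigr)\in B .$$
This behaves as a weighted sum of $g$ over the solutions of $d(x)=0$. For a term $f(x)\in A$, put
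$$\omega(f)=\int_{x:\,f(x)-x}|x\rangle\in FA .$$

**Lemma 3.1.**

(a) The integral commutes with substitution and with linear maps applied to $g$.

(b) $\int_{x:\,a-x}g(x)=g(a)$ if $a$ does not depend on $x$.

(c) If $g(x)\equiv g'(x)\pmod{d(x)}$, then $\int_{x:d}g=\int_{x:d}g'$.

(d) An integral $\int_{(x,y):(d_1,d_2)}g$ is unchanged if $d_2$ is replaced by $d_2+Ld_1$, or $d_1$ by $d_1+Ld_2$, where $L$ is a linear map at the ambient stage.

(e) $\omega(f\circ h)=f_*\,\omega(h\circ f)$.

*Proof.* Part (a) is naturality of the trace. In (b) the traced map is $|a\rangle\otimes g$, whose trace is $g|a\rangle$.

For (c), put $f(x)=x+d(x)$ and $K|x\rangle=|f(x)\rangle\otimes|x\rangle$. Slide $\Delta$ around the loop, from the traced output of $K$ to its input. This gives
$$\operatorname{Tr}\bigl(|x\rangle\mapsto|f(x)\rangle\otimes|x\rangle\otimes|f(x)\rangle\bigr)
=\operatorname{Tr}\bigl(|x\rangle\mapsto|f(x)\rangle\otimes|x\rangle\otimes|x\rangle\bigr),$$
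with both traces taken over the first factor. Let $G(x,y)$ witness the congruence. Applying the linear map $|x\rangle\otimes|x'\rangle\mapsto G(x,x'-x)$ to both sides proves (c).

For (d), trace over $x$ first. The result is the map
$$|y\rangle\mapsto\int_{x:\,d_1(x,y)}|y+d_2(x,y)\rangle\otimes g(x,y).$$
By (c), adding $Ld_1$ to $d_2$ does not change it. The other case is symmetric.

For (e), part (c) gives $\omega(fh)=\operatorname{Tr}(|x\rangle\mapsto|fhx\rangle\otimes|fhx\rangle)$. Sliding $h_*$ around the loop turns this into $\operatorname{Tr}(|x\rangle\mapsto|hfx\rangle\otimes|fx\rangle)=f_*\omega(hf)$. ∎

Call $b\in I$, at any stage, a **truth value** if
$$b\,|b\rangle=b\,|1\rangle .$$
Applying $\varepsilon$ shows that $b^2=b$. Order truth values by $b\le c$ if $bc=b$.

For a truth value $b$ and any term $g$,
$$ba=ba'\quad\Longrightarrow\quad b\,g(a)=b\,g(a').\tag{T}$$
Indeed, applying the linear map $|y\rangle\mapsto g(ya)$ to the definition gives $b\,g(ba)=b\,g(a)$, and likewise for $a'$.

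The next proposition supplies enough truth values.

**Proposition 3.2.** *For each commutative monoid $U$ in $\mathcal C$ there is a Kleisli map $\tau:U\to I$ such that:*

1. *$\tau(a)$ is a truth value for every $a\in U$;*
2. *if $w\in U$ is idempotent, then $\tau(w)$ is the greatest truth value $b$ with $bw=b1_U$.*

*Proof.* With all variables in $U$, put
$$Z(a)=\int_{x:\,1-ax}1,\qquad \tau(a)=\int_{x:\,1-ax}Z(x).$$
We first show that
$$\tau(a)\equiv Z(a)Z(c)\equiv1\pmod{1-ac}.\tag{1}$$

We have $x=c+(1-ac)x-c(1-ax)$. By Lemma 3.1(c),
$$\tau(a)=\int_{x:\,1-ax}Z\bigl(c+(1-ac)x\bigr).$$
So $G(t)=\int_{x:1-ax}Z(c+tx)$ witnesses the first congruence.

For the second, multiplicativity of the trace gives
$$Z(a)Z(c)=\int_{(x,y):\,(1-ax,\;1-cy)}1 .$$
Let $T_{ij}$ denote the elementary $2\times2$ matrices. As in Whitehead's lemma, the product
$$T_{12}(c)\,T_{21}(-a)\,T_{12}(c)\,T_{12}(-1)\,T_{21}(1)\,T_{12}(-1)$$
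equals $\operatorname{diag}(c,a)$ over $\mathbb Z[a,c]/(1-ac)$. It therefore sends the column $(1-ax,1-cy)$ to $(c-x,a-y)+(1-ac)\rho$, where $\rho$ is a pair of integer polynomials in $a,c,x,y$. Put
$$G(t)=\int_{(x,y):\,(c-x,\;a-y)+t\rho}1 .$$
Then $G(1-ac)=Z(a)Z(c)$ by Lemma 3.1(d), and $G(0)=1$ by Lemma 3.1(b). This proves (1). Taking $a=c=1$ gives $\tau(1)=1$.

By (1) with $c=x$, and Lemma 3.1(a,c),
$$\tau(a)\,|\tau(a)\rangle=\int_{x:\,1-ax}Z(x)\,|\tau(a)\rangle=\int_{x:\,1-ax}Z(x)\,|1\rangle=\tau(a)\,|1\rangle .$$
So $\tau(a)$ is a truth value.

If $w^2=w$, then $w=1-(1-w)(1-wx)$, so $w\equiv1\pmod{1-wx}$. The same calculation gives $\tau(w)w=\tau(w)1_U$. Conversely, if $b$ is a truth value with $bw=b1_U$, then (T) gives $b\tau(w)=b\tau(1)=b$. ∎

## 4. Proof of Theorem A

### 4.1 Intuitionistic logic

The elements $0$ and $1$ are truth values. Let $b,c$ be truth values. By (T),
$$bc\,|bc\rangle=bc\,|c\rangle=bc\,|1\rangle .$$
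For $j=b+(1-b)c$, (T) gives $b|j\rangle=b|1\rangle$ and $c|j\rangle=c|1\rangle$, so $j|j\rangle=j|1\rangle$. Thus truth values form a lattice with
$$b\wedge c=bc,\qquad b\vee c=b+c-bc.$$

A *predicate* is a term $Q(x)$ that is a truth value. Define
$$b\to c=\tau(1-b+bc),\qquad \forall x\,Q(x)=\tau(\lambda x.Q(x)),$$
using $U=I$ and $U=I^A$ respectively. By Proposition 3.2(2), for every truth value $v$,
$$v\le(b\to c)\iff vb\le c,\qquad\quad v\le\forall x\,Q(x)\iff v\le Q(x).$$
All these operations commute with substitution. They therefore obey the rules of intuitionistic logic, with $\neg b=(b\to0)$.

Moreover, $\tau(b)=b$ for every truth value $b$. So the predicates on $A$ are exactly the terms $\tau(S(x))$ with $S\in I^A$, and we can quantify over predicates.

### 4.2 The classical model

Write $PA=I^A$. Consider the many-sorted language with:

- a sort for each object;
- a function symbol for each Kleisli map $A_1\oplus\dots\oplus A_n\to B$;
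- a relation $\in$ between $A$ and $PA$, for each $A$.

Assign truth values to formulas by
$$[x\in S]=\neg\neg\,\tau(S(x))$$
and by the operations above for $\bot,\wedge,\to,\forall$. Inside formulas, $\vee$ and $\exists$ are De Morgan abbreviations. Each value $[\psi]$ is fixed by $\neg\neg$, so classical logic is sound, as in the Gödel–Gentzen translation.

The term $\{x\mid\psi\}=\lambda x.[\psi]$ satisfies $[x\in\{x\mid\psi\}]=[\psi]$. So comprehension holds for all formulas. Consequently Leibniz equality, $\forall S\,(x\in S\leftrightarrow y\in S)$, satisfies the axioms of equality.

Since $0\ne1$, the sentences of value $1$ form a consistent theory. Let $M$ be a model of it in which Leibniz equality is identity, and let $\bar A$ interpret the sort $A$. By (T):
$$\text{if }[\psi]\,a=[\psi]\,a'\text{ in }\mathcal C,\text{ then }M\models\psi\to a=a'.\tag{2}$$

In particular, all equations between Kleisli maps hold in $M$. Thus $A\mapsto\bar A$ is a product-preserving functor and $\bar I$ is a commutative ring. It is nonzero, since $[1\in\lambda x.x]=1$ and $[0\in\lambda x.x]=0$. By (2), the term $[\psi]$ evaluates in $M$ to $1$ if $\psi$ holds and to $0$ otherwise.

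For $Y,Y'\in PA$, put
$$rY=\{x\mid x\in Y\},\qquad (Y\doteq Y')=[\forall x\,(x\in Y\leftrightarrow x\in Y')].$$
Then $rr=r$, and $r$ fixes every comprehension term. For a truth value $b$,
$$b\le(Y\doteq Y')\iff b\,rY=b\,rY'.\tag{3}$$
So in $M$ the image of $r$ is an extensional power set of $\bar A$. Hence $M$ is a Henkin model of simple type theory.

### 4.3 Finiteness

A set is *finite* if it lies in every family of its subsets that contains $\emptyset$ and is closed under adding a point.

Suppose that $\bar A$ is not finite in $M$. The classes of equinumerous finite subsets of $\bar A$ form a subset of $\overline{PPA}$ on which successor is injective but not surjective. Extending successor by the identity gives an injective non-surjective self-map of $\overline{PPA}$. It therefore suffices to show that no sort $B$ has such a map.

Work at the stage of a variable $G\in P(B\oplus B)$, and let
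$$b=[\,G\text{ is the graph of an injective non-surjective self-map of }B\,].$$
We must prove $b=0$.

For $Y\in PB$, define by comprehension the image $sY$ and the preimage $tY$ of $Y$ under $G$. Let $z=\{x\mid\top\}$. Then $rs=s=sr$, $rt=t=tr$ and $rz=z$. By classical logic,
$$b\le(tsY\doteq Y),\qquad b\,(sY\doteq z)=0.\tag{4}$$

Call a predicate $Q$ on $PB$ *extensional* if $Q(rY)=Q(Y)$. By (3) and (T), such predicates respect $\doteq$. Using the intuitionistic operations of §4.1, with $S$ ranging over $PPB$, put
$$N(Y)=\forall S\,\Bigl(\tau S(z)\wedge\forall W\bigl(\tau S(rW)\to\tau S(sW)\bigr)\ \to\ \tau S(rY)\Bigr).$$
This predicate is extensional, $N(z)=1$, and $N(Y)\le N(sY)$. Instantiating $S$ gives an induction rule: if $Q$ is extensional, $b\le Q(z)$ and $bQ(Y)\le Q(sY)$, then $bN(Y)\le Q(Y)$.

Put $N'(Y)=N(tY)\,(stY\doteq Y)$. Both $N'(Y)$ and $(Y\doteq z)$ lie below $N(Y)$. By (4), $bN(Y)\le N'(sY)$. So the induction rule applies to $Q(Y)=(Y\doteq z)\vee N'(Y)$, and gives $bN=bQ$. Also by (4), $b\,(Y\doteq z)N'(Y)=0$. Hence
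$$bN(Y)=b\,(Y\doteq z)+bN'(Y).\tag{5}$$

Define linear endomorphisms of $F(PB)$ by
$$\alpha|Y\rangle=bN(Y)\,|sY\rangle,\qquad \beta|Y\rangle=bN'(Y)\,|tY\rangle .$$
By (3), (4) and (T),
$$\beta\alpha|Y\rangle=bN(Y)\,|rY\rangle,\qquad \alpha\beta|Y\rangle=bN'(Y)\,|rY\rangle .$$
By (5), their difference is
$$(\beta\alpha-\alpha\beta)|Y\rangle=b\,(Y\doteq z)\,|rY\rangle=b\,(Y\doteq z)\,|z\rangle .$$
The last map factors through $I$ and has trace $b\,(z\doteq z)=b$. A commutator has trace zero, so $b=0$. This proves Theorem A. ∎

**Reasoning in $M$.** Simple type theory proves induction and recursion along finite sets, finite choice, and the pigeonhole principle. It provides the natural numbers up to the size of any given finite set. It also allows subsets, quotients, and any fixed number of products and power sets. The arguments carried out in $M$ below use only these principles.

## 5. Restrictions on the scalars

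Assume the scalars form a field $k$. Closed terms of sort $I$ are scalars, and evaluating them gives a ring embedding $k\to\bar I$. We identify $k$ with its image. "Definable" will mean definable in $M$ without parameters. Every scalar is definable, being a constant of the language.

Take a list $t_1,\dots,t_n\in k^\times$ that contains $-1$ and is closed under inverses. Put
$$g_0(v)=v+1,\qquad g_j(v)=t_jv\quad(1\le j\le n).$$
In $M$, let $K\subseteq\bar I$ be the least set containing $0$ and closed under the $g_j$.

The set $K$ is stable under the group generated by the $t_j$. Hence, for $\gamma$ in that group, it is stable under $v\mapsto\gamma(\gamma^{-1}v+1)=v+\gamma$. So $K$ is the subring generated, in $M$, by the $t_j$.

Enumerate $K$ breadth first. Start with $x_0=0$. At each step append $g_j(x_i)$, for the lexicographically least pair $(i,j)$ that gives a new element. This defines a linear order on $K$. It also defines, for each $x\neq0$, a parent $\pi(x)<x$ and a label $j(x)$ with
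$$x=g_{j(x)}(\pi(x)).$$
Every element of the ordinary subring generated by the $t_j$ has a standard position in this enumeration.

**Lemma 5.1.** *Every definable element of $K$ is a scalar.*

*Proof.* For $Y\in PI$, put
$$sY=\{\pi(x)\mid x\in Y\cap K,\ x\ne0\},\qquad c_j(Y)=[\exists x\in Y\cap K\ (x\neq0\wedge j(x)=j)].$$
For $D\in PI$ and $h\in I^{PI}$, define terms
$$\Phi_D(h)=\lambda Y.\ [Y\subseteq D]\sum_{j=0}^n c_j(Y)\,g_j\bigl(h(sY)\bigr),\qquad
\rho_D(h)=\lambda Y.\ [Y\subseteq D]\,h(Y).$$

Let $b=[D'\subseteq D\wedge sD\subseteq D']$. Then $b[Y\subseteq D]\le[sY\subseteq D']$ and $b[Y\subseteq D']\le[Y\subseteq D]$. Hence
$$b\,\Phi_D(h)=b\,\Phi_D(\rho_{D'}h),\qquad b\,\rho_{D'}(\Phi_Dh)=b\,\Phi_{D'}(h).$$
By (T) and linearity of the trace, $bf(h)=bf'(h)$ implies $b\,\omega(f)=b\,\omega(f')$. Lemma 3.1(e) now gives
$$b\,\omega(\Phi_D)=b\,(\Phi_D)_*\,\omega(\Phi_{D'}).\tag{6}$$
Similarly, $b_0=[D\subseteq\{0\}]$ satisfies $b_0\Phi_D(h)=0$. So $b_0\,\omega(\Phi_D)=b_0|0\rangle$ by Lemma 3.1(b). By (2), both identities transfer to $M$.

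We prove the following in $M$, by induction on nonempty initial segments $D$ of $K$:

> $\omega(\Phi_D)=|h\rangle$ for some $h$ such that $h(\{x\})=x$ for all $x\in D$.

For $D=\{0\}$, take $h=0$. Suppose $D$ extends $D'$ by one element and $h'$ works for $D'$. Then $sD\subseteq D'$, so (6) gives $\omega(\Phi_D)=|h\rangle$ with $h=\Phi_D(h')$. We have $h(\{0\})=0$. For $0\ne x\in D$,
$$h(\{x\})=g_{j(x)}\bigl(h'(\{\pi x\})\bigr)=g_{j(x)}(\pi x)=x.$$
This completes the induction.

Thus $x=(\varepsilon\,\omega(\Phi_K))(\{x\})$ for every $x\in K$. If $x$ is definable, then $K$ and $\{x\}$ are both given by closed comprehension terms. So $x$ is the value of a closed term of sort $I$. ∎

**Proof of Theorem B(1).** First, $K$ is a field. Otherwise its least nonzero non-unit is definable, hence is a nonzero scalar. Multiplication by that scalar is injective on $K$, hence bijective, which is a contradiction.

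Every nonempty definable subset of $K$ has a definable least element. By Lemma 5.1 and the Tarski–Vaught test, $k\cap K$ is an elementary subfield of $K$. The list $t_j$ can be chosen to contain any given finite subset of $k^\times$. This proves the first assertion.

In a finite field of odd characteristic, the sets $\{ax^2\}$ and $\{1-by^2\}$ each contain more than half the elements, so they meet. In characteristic two every element is a square. This argument is valid in $M$. So $ax^2+by^2=1$ is solvable in $K$, and hence in $k\cap K$.

Finally, suppose $k$ is not algebraic over a finite field. Enlarge the list so that the $t_j$ generate an infinite subring of $k$. Then $|K|$ is nonstandard. For $l\le|K|$, let $B_l\subseteq K$ be the set of roots of nonzero polynomials of degree at most $l$ with coefficients among the first $l$ elements of $K$.

For standard $l$, the set $B_l$ has standard size, so $B_l\neq K$. Hence the greatest $l\le |K|$ with $B_l\ne K$ is nonstandard. The least element outside this $B_l$ is definable, so it lies in $k$. It avoids $B_{l'}$ for every standard $l'$, so it is transcendental over the field generated by the $t_j$. Thus $k$ is not algebraic over any finitely generated subfield. ∎

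**Proof of Theorem B(3).** Take the list consisting of $-1$ alone. Then $K$ is a linear order of nonstandard finite size, defined from the ring operations only.

For a Turing machine $T$, let $\psi_T$ say that $T$ halts within $|K|$ steps with output $0$. This is expressed by quantifying over computation tables indexed by $K\times K$. Sections 3 and 4 compute from $T$ an expression for the scalar $[\psi_T]$ in the structure maps, using composition, $\otimes$, $\oplus$, $F$, addition and subtraction.

This scalar is an idempotent of $k$, so it is $1$ or $0$ according to whether $M\models\psi_T$. It is therefore $1$ if $T$ really halts with output $0$, and $0$ if $T$ really halts with output $1$. These two sets of machines are recursively inseparable. ∎

## 6. Construction of models

We prove Theorem B(2).

### Finite fields

Let $q$ be a power of a prime $p$. Call a commutative $\mathbb F_q$-algebra *admissible* if all its elements satisfy
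$$f^{pq}=f^p.$$
In any commutative $\mathbb F_q$-algebra, the elements satisfying this equation form a subalgebra. So for a vector space $V$ with coordinates $x_1,\dots,x_n$, the algebra
$$\mathcal O(V)=\mathbb F_q[x_1,\dots,x_n]\big/(x_i^{pq}-x_i^p)$$
is the free admissible algebra on $V^*$. It has finite dimension $(pq)^n$, and $\mathcal O(V\oplus W)\cong\mathcal O(V)\otimes\mathcal O(W)$.

Put $FV=\mathcal O(V)^*$. Dualising the free-algebra monad makes $F$ a comonad on finite-dimensional vector spaces. Its comultiplication $\delta$ is dual to the algebra map $\mathcal O(FV)\to\mathcal O(V)$ that is the identity on the generating space $(FV)^*=\mathcal O(V)$. Hence $\delta$ is a comonoid morphism, and we have a compact Fock category.

The relations $x_i^{pq}-x_i^p$ have zero derivative. So each directional derivative $\partial_v$ acts on $\mathcal O(V)$. Put $\eta(v)(f)=(\partial_vf)(0)$. This is natural, and $\varepsilon\eta=1$. The creation operator is $\bar\eta(v\otimes\xi)=\xi\circ\partial_v$. The transpose of the chain-rule axiom is the polynomial identity
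$$\partial_v\,Q(f_1,\dots,f_l)=\sum_i(\partial_iQ)(f_1,\dots,f_l)\,\partial_vf_i .$$
So the model is differential.

### The fields $\overline{\mathbb F}_p$

Regard a compact differential Fock category with negatives as a first-order structure. It has two sorts, objects and morphisms, and a symbol for each operation and each family of structure maps. The axioms are equations conditional on domains and codomains. They pass to ultraproducts and to substructures.

Present the model over $\mathbb F_q$ by matrices, using monomial bases for $\mathcal O(V)$. All structure maps then have entries in $\mathbb F_p$. The entries of $F(f)$ are polynomials over $\mathbb F_p$ in those of $f$. So the entrywise Frobenius map $\sigma$ is an automorphism of the structure that fixes every object.

Take a nonprincipal ultraproduct of these models for $q=p^{n!}$, $n\ge1$. Keep all objects, but only the morphisms fixed by $\sigma^j$ for some ordinary positive integer $j$. This is a substructure.

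Its scalars are the elements of the ultraproduct field that satisfy $x^{p^j}=x$ for some $j$. Each $\mathbb F_{p^j}$ lies in almost all the factors, so these scalars form $\overline{\mathbb F}_p$.

### Infinite transcendence degree

Fix a characteristic, possibly zero, and an infinite cardinal $\kappa$. Add axioms saying that the scalars form an algebraically closed field of that characteristic. Add $\kappa$ constants for scalars, with axioms saying that they are algebraically independent.

Any finitely many of these axioms can be satisfied in one of the models over $\overline{\mathbb F}_p$, with $p$ large in the case of characteristic zero. By compactness and Löwenheim–Skolem, there is a model of cardinality $\kappa$. Its scalars have transcendence degree exactly $\kappa$. By Steinitz's theorem, this determines the field up to isomorphism. ∎

In the model over $\mathbb C$, the objects $I^{\oplus n}$ form a full copy of the finite-dimensional complex vector spaces. The Fock space $FI$ lies outside this copy: taking the trace of the commutation relation gives $\dim FI=0$.

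## 7. Exponentials and codigging

We use three identities from [F15], valid for all natural $\eta$ and $\varepsilon$:
$$\Delta\eta=\eta\otimes u+u\otimes\eta,\qquad e\eta=0,\qquad \varepsilon m=\varepsilon\otimes e+e\otimes\varepsilon.\tag{7}$$

In a differential Fock category, every term $g(x)\in B$ with $x\in A$, at any stage $\Gamma$, satisfies
$$g_*\bigl(\eta(v)\cdot|a\rangle\bigr)=\eta\bigl(g(\eta(v)\cdot|a\rangle)\bigr)\cdot|g(a)\rangle.\tag{8}$$
To see this, apply the chain-rule axiom for $\Gamma\oplus A$ to $(0,v)\otimes|(\gamma,a)\rangle$, where $\gamma$ is the variable of the stage. Then compose with $F$ applied to $g:F(\Gamma\oplus A)\to B$, and use
$$\eta(0,v)\cdot|(\gamma,a)\rangle=\varphi\bigl(|\gamma\rangle\otimes(\eta(v)\cdot|a\rangle)\bigr).$$

### 7.1 A lemma on finite rings

**Lemma 7.1.** *Let $R$ be a finite commutative ring with a derivation $\partial$ and an element $x$ such that $\partial x=1$. Suppose that for every $f\in R$ there is a unit $w$ with $\partial w=w\,\partial f$. Then $R=0$. This also holds inside $M$.*

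*Proof.* Suppose $R\neq0$. After factoring out a maximal proper $\partial$-stable ideal, we may assume that $R$ has no nonzero proper stable ideal. Then $L=\ker\partial$ is a finite field, say of characteristic $p$.

For each $f\in R$ we have $f^p\in L$. So $f^p=\nu(f)^p$ for a unique $\nu(f)\in L$. The map $\nu:R\to L$ is an $L$-algebra homomorphism.

We need a classical identity of Jacobson [J]. For a derivation $D$, a unit $w$, and $g=Dw/w$,
$$D^pw/w=g^p+D^{p-1}g.\tag{9}$$
Indeed, induction on $n$ gives
$$D^nw/w=\sum_\pi\prod_{B\in\pi}D^{|B|-1}g,$$
where $\pi$ runs over the partitions of an $n$-element set. For $n=p$, cyclic rotation fixes only the discrete partition and the one-block partition. All other orbits have size $p$ and contribute zero.

Put $D_0=\partial$ and $D_{j+1}=D_j^{\,p}$. These are $L$-linear derivations commuting with $\partial$, and $D_0\neq0$. By finiteness there is a least $l\ge1$ with
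$$D_l=\sum_{j<l}a_jD_j,\qquad a_j\in L.$$

The functionals $\nu D_0,\dots,\nu D_{l-1}$ are linearly independent. For suppose an $L$-linear combination $D$ of $D_0,\dots,D_{l-1}$ has $\nu D=0$. Then the image of $D$ generates a proper stable ideal, so $D=0$. Minimality of $l$ forces all its coefficients to vanish.

We can therefore choose $f$ with $\nu D_jf=0$ for $j<l-1$ and $\nu D_{l-1}f=1$. Take $w$ as in the hypothesis, and put
$$c_j=D_jw/w-D_jf .$$
Then $c_0=0$. Whenever $c_j=0$, identity (9) gives $c_{j+1}=(D_jf)^p=(\nu D_jf)^p$. So $c_j=0$ for $j<l$, and $c_l=1$. But $c_l=\sum_{j<l}a_jc_j=0$, a contradiction.

Every step uses only the principles listed at the end of Section 4, so the proof is valid in $M$. ∎

### 7.2 Theorem C: the compact case

A codigging gives a monoid morphism
$$E=\mu_0:\ FI\cong FF0\to F0\cong I,\qquad E\eta=1.$$
We show that a nontrivial compact differential Fock category with negatives has no such morphism.

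As a Kleisli map, $E$ satisfies $E(a+b)=E(a)E(b)$ and $E(0)=1$. Define $\partial:I^I\to I^I$ by
$$(\partial f)(x)=f\bigl(\eta(1)\cdot|x\rangle\bigr).$$
By (7), $\partial$ is a derivation for pointwise multiplication, and $\partial(\lambda x.x)=1$.

For a variable $f\in I^I$, the element $E\circ f$ is a unit with inverse $E\circ(-f)$. By (8),
$$\partial(E\circ f)(x)=E\bigl(\eta(\partial f(x))\cdot|f(x)\rangle\bigr)=\partial f(x)\,E(f(x)).$$

These are equations between Kleisli maps, so they hold in the model $M$ of Theorem A. The ring $\overline{I^I}$ is finite in $M$. It is nonzero, because evaluation at $0$ is a ring map to $\bar I$. This contradicts Lemma 7.1. ∎

### 7.3 Theorem C: the uniform case

For $w\in FA$, put $\exp(w)=\mu|w\rangle$. A linear map $f:A\to B$ at any stage defines the term $fx$, and hence $f_*:FA\to FB$. Call $\mu$ **uniform** if always
$$f_*\exp(w)=\exp(f_*w).$$
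At stage $0$ this follows from naturality of $\mu$. So $\mu$ is uniform whenever Kleisli maps are determined by their values at points.

Assume $\mu$ is uniform. We show that if $A$ has a dual $A^*$, then $F(A^*)$ is dual to $FA$. The dualisable objects then form a compact differential Fock category with the same scalars and with a codigging, so §7.2 applies.

Let $c\in A^*\otimes A$ be the coevaluation and $\langle\,,\rangle$ the evaluation. Put
$$w=\varphi\bigl((\eta\otimes\eta)c\bigr),\qquad \mathrm{cup}=\varphi^{-1}\exp(w),\qquad \mathrm{cap}(|a\rangle\otimes|\xi\rangle)=E(\langle a,\xi\rangle).$$

Let $\theta=(E\otimes1)\varphi^{-1}:F(I\oplus A)\to FA$. Since $\mu$ is multiplicative, $\mu F(u)=uE$ and $\mu F(\eta)=1$, we have $\theta=\mu\circ F[u,\eta]$. The monad laws then give $\theta\mu=\mu F(\theta)$. So $\theta$ commutes with $\exp$.

At the stage of a variable $a\in A$, let
$$f=\langle a,-\rangle\oplus1:\ A^*\oplus A\to I\oplus A.$$
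Equation (8) at the origin gives $h_*\eta=\eta h$ for every linear map $h$ at any stage. Hence $f_*w=\varphi(\eta1\otimes\eta a)$. Therefore
$$(\mathrm{cap}\otimes1)(|a\rangle\otimes\mathrm{cup})=\theta f_*\exp(w)=\exp(\theta f_*w)=\exp(\eta a)=\mu F(\eta)|a\rangle=|a\rangle .$$
This is one triangle identity. Interchanging $A$ and $A^*$ gives the other. ∎

## 8. Proof of Theorem D

This section uses neither negatives nor the chain rule. Put $H=FI$ and $x=\eta(1)$.

**The object $H$ is self-dual.** Let $E:H\to I$ be the monoid morphism with $Ex=1$. Define a symmetric pairing by
$$\mathrm{cap}(|a\rangle\otimes|b\rangle)=E|ab\rangle .$$
Since $E|(a+a')b\rangle=E|ab\rangle\,E|a'b\rangle$, the maps $m$ and $\Delta$ are adjoint under this pairing. Also $\mathrm{cap}(u\otimes1)=e$.

We claim that $\mathrm{cap}(x\otimes1)=\varepsilon$. Call $\pi:C\to H$ *primitive* if $\Delta\pi=\pi\otimes u+u\otimes\pi$ and $e\pi=0$. Such a map gives a comonoid morphism $[u,\pi]$ from the square-zero comonoid $I\oplus C$ to $H$. By cofreeness, $\pi$ is determined by $\varepsilon\pi$.

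At the stage of a variable $b\in I$, the map $b_*:|a\rangle\mapsto|ab\rangle$ is a comonoid morphism that fixes $u$, and $\varepsilon b_*=b\varepsilon$. By (7), both $b_*x$ and $bx$ are primitive, and $\varepsilon$ sends both to $b$. So they are equal. Hence $\mathrm{cap}(x\otimes|b\rangle)=E(b_*x)=b$, which proves the claim.

The opposite category, with the free-monoid monad as its comonad, satisfies the same hypotheses. So there is a symmetric $\mathrm{cup}:I\to H\otimes H$ that also interchanges $\Delta$ and $m$, with
$$(e\otimes1)\,\mathrm{cup}=u,\qquad(\varepsilon\otimes1)\,\mathrm{cup}=x.$$
The composite $(\mathrm{cap}\otimes1)(1\otimes\mathrm{cup}):H\to H$ is therefore a monoid morphism fixing $x$. By freeness it is the identity. By symmetry the other triangle identity holds too.

**The dimension of $H$.** Give $H\oplus H$ the commutative monoid structure
$$(f,g)(f',g')=(ff',\ fg'+gf'+xgg').$$
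This is $H$ with an element $t$ adjoined subject to $t^2=xt$. By freeness there is a monoid morphism $(\alpha,\beta):H\to H\oplus H$ sending $x$ to $(0,1)$.

Let $a^+:H\to H$ be multiplication by $x$. The maps $(f,g)\mapsto f$ and $(f,g)\mapsto f+xg$ are monoid morphisms $H\oplus H\to H$. Freeness therefore gives
$$\alpha=ue,\qquad \alpha+a^+\beta=1_H .$$
Since $(0,1)(f,g)=(0,f+xg)$, we also have $\beta a^+=\alpha+a^+\beta=1_H$. Taking traces,
$$\dim H=\operatorname{tr}(ue)+\operatorname{tr}(a^+\beta)=1+\operatorname{tr}(\beta a^+)=1+\dim H.\qquad∎$$
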